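\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ordRes}{ordRes}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\MinRes}{MinResLoc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\mean}{mean}
\newcommand{\Berk}{{\rm Berk}}
\newcommand{\Repel}{{\rm Repel}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tk}{{\widetilde{k}}}
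\newcommand{\tF}{{\widetilde{F}}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Size and Position of the Minimal Resultant Locus]{The Size and Position of the Minimal Resultant Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an endomorphism $\varphi$ of $\PP^N$ of degree $d \ge 2$ over a complete, algebraically closed nonarchimedean field, and let $R$ be the valuation of its normalized resultant. We prove that the minimal resultant locus of $\varphi$, a subset of the Bruhat--Tits building of $\PGL_{N+1}$, lies within distance $4R/(d^{N-1}(d^2-1))$ of the Gauss point, and within distance $4R/(d(d+2))$ if $N=1$ and $d$ is even. These radii are optimal for every $N$ and $d$. They sharpen, and extend to all dimensions, the radius $2R/(d-1)$ found by Rumely for $N=1$. We also obtain the optimal bound for the diameter of the locus. For $N=1$ we answer a question of Rumely: the locus lies in the tree spanned by the repelling fixed points when $d \ge 4$, and this can fail when $d=2$ or $3$.
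\end{abstract}

\maketitle

Throughout, $K$ is an algebraically closed field which is complete for a nontrivial nonarchimedean absolute value $|x| = q^{-\ord(x)}$, where $q>1$. Its valuation ring is $\cO$ and its residue field is $\tk$. The characteristics of $K$ and $\tk$ are arbitrary.

Let $\varphi : \PP^N \to \PP^N$ be a morphism of degree $d \ge 2$ over $K$, with $N \ge 1$. It is represented by a tuple $F = (F_0, \ldots, F_N)$ of forms of degree $d$ in $X_0, \ldots, X_N$ whose Macaulay resultant $\Res(F)$ is nonzero. Write $\ord(F)$ for the least valuation of a coefficient of $F$. We call $F$ {\em integral} if $\ord(F) \ge 0$, and {\em normalized} if $\ord(F) = 0$. For normalized $F$, put
\[
\ordRes(\varphi) \ = \ \ord(\Res(F)) \ \ge \ 0 \ .
\]
This number vanishes exactly when $\varphi$ has good reduction. We are concerned with the coordinate changes $\gamma \in \GL_{N+1}(K)$ which minimize $\ordRes(\varphi^\gamma)$, where $\varphi^\gamma = \gamma^{-1} \circ \varphi \circ \gamma$.

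\smallskip
Coordinate changes are organized by the Bruhat--Tits building $\cB^N$ of $\PGL_{N+1}(K)$. For $\gamma \in \GL_{N+1}(K)$ and $a = (a_0, \ldots, a_N) \in \RR^{N+1}$, let $\zeta_{\gamma,a}$ be the homothety class of the norm on $K^{N+1}$ given by
\[
\| \gamma z \| \ = \ \max_i \, |z_i| \, q^{a_i} \ .
\]
These classes are the points of $\cB^N$. Fixing $\gamma$ and varying $a$ gives an {\em apartment}, and any two points lie in a common apartment. The building carries a Euclidean metric, which we normalize by
\[
\rho(\zeta_{\gamma,a}, \zeta_{\gamma,b}) \ = \ \sqrt{2} \, \| a - b \|_2 \qquad \text{when } \textstyle\sum a_i = \sum b_i \ ;
\]
see \cite{Pa} or \cite{BE} for these facts. The {\em Gauss point} $\zeta_G$ is the class of the norm $\max |z_i|$. The points $\gamma(\zeta_G) = \zeta_{\gamma,0}$ will be called {\em type {\rm II} points}; they are dense in each apartment. When $N=1$, the building consists of the points of types II and III in the Berkovich line $\PP^1_\Berk$, and $\rho$ is the logarithmic path distance (see \cite{BR}). Since $\ordRes(\varphi^\gamma)$ depends only on the coset $\gamma K^\times \GL_{N+1}(\cO)$, we may define
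\[
\ordRes_\varphi(\gamma(\zeta_G)) \ = \ \ordRes(\varphi^\gamma) \ .
\]

For $N=1$ this function was introduced by Rumely. His Main Theorem (\cite{R1}, Theorem 0.1) says that it extends to a convex, piecewise affine function, whose minimum locus $\MinRes(\varphi)$ is a point if $d$ is even, and a point or a segment if $d$ is odd, with endpoints of type II. The theorem locates $\MinRes(\varphi)$ in two ways: it lies in the ball of radius $\frac{2}{d-1} \ordRes(\varphi)$ about $\zeta_G$, and in the tree spanned by the fixed points and poles of $\varphi$. In (\cite{R1}, \S3) Rumely suggests that both the ball and the tree can be made smaller.

In \cite{R2} he identified $\MinRes(\varphi)$ with the barycenter of his crucial measure and with the locus of semistable reduction, and Okuyama \cite{Ok} gave a geometric formula for $\ordRes_\varphi(\cdot)$. For arbitrary $N$, Levy \cite{Le} studied the existence of semistable models, and Szpiro, Tepper and Williams \cite{STW} proved that they have minimal resultant. Recently Gotou and Okuyama \cite{GO} proved the converse. They extend $\ordRes_\varphi(\cdot)$ to a convex function on the building, show that its sublevel sets are bounded, and show that it has a minimum if the building is complete. Their boundedness proof is by contradiction, and we know of no earlier explicit radius when $N \ge 2$.

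\smallskip
In this paper we find the optimal radius in every dimension and degree. Put
\[
C(N,d) \ = \ \begin{cases}
\dfrac{4}{d(d+2)} & \text{if $N = 1$ and $d$ is even,} \\[3mm]
\dfrac{4}{d^{N-1}(d^2-1)} & \text{otherwise.}
\end{cases}
\]

\begin{theorem}[Main Theorem] \label{MainThm}
Let $N \ge 1$ and $d \ge 2$. The function $\ordRes_\varphi(\cdot)$ has a unique continuous extension to $\cB^N$. The extension is convex and piecewise affine on each apartment, and its minimum locus $\MinRes(\varphi)$ is a convex set containing a type {\rm II} point. Moreover:

\smallskip
$(A)$ For all $x, y \in \cB^N$,
\[
\rho(x,y) \ \le \ \frac{4}{d^{N-1}(d^2-1)} \, \max\big(\ordRes_\varphi(x), \ordRes_\varphi(y)\big) \ .
\]

$(B)$ $\MinRes(\varphi) \subseteq \{ x \in \cB^N : \rho(\zeta_G, x) \le C(N,d) \ordRes(\varphi) \}$. For every $K$, $N$ and $d$, there is a $\varphi$ with $\ordRes(\varphi) > 0$ for which this radius is attained.

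\smallskip
$(C)$ The diameter of $\MinRes(\varphi)$ is at most $C(N,d) \cdot \min \ordRes_\varphi(\cdot)$. Unless $N = 1$ and $d$ is even, in which case the locus is always a point, there is a $\varphi$ for which equality holds and the diameter is positive.

\smallskip
$(D)$ There is a $\varphi$ for which $\MinRes(\varphi)$ contains a nonempty open subset of an apartment if and only if $d \equiv 1 \pmod{N+1}$.
\end{theorem}

The substance of the theorem lies in $(A)$, $(B)$ and $(C)$. We note some consequences.

\smallskip
(1) For $N=1$, the radius in \cite{R1} is divided by a factor of at least $(d+1)/2$. Part $(C)$ is a quantitative form of the uniqueness of the point of good reduction, and part $(D)$ is the general form of the dichotomy between even and odd degrees.

\smallskip
(2) Part $(A)$ applies to all pairs of models, minimal or not. It therefore also locates the minimal models of $\varphi$ over any subfield of $K$ where $\varphi$ is defined.

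\smallskip
(3) $\MinRes(\varphi)$ is unchanged if the coefficients of a normalized representation are perturbed by terms of valuation greater than $\frac{4}{d^{N-1}(d-1)} \ordRes(\varphi)$ (Corollary \ref{StabilityCor}).

\smallskip
The proof of $(A)$ has two parts. First we bound the valuation of a resultant from below by an expectation involving $N+1$ independent random variables, each of which is $0$ with probability $1/d$ and is otherwise exponentially distributed (Proposition \ref{KeyProp}). Then we prove a sharp Khinchin-type inequality for these variables (Proposition \ref{KhinchinProp}). The main results we quote are a theorem of Kapranov, Sturmfels and Zelevinsky \cite{KSZ} on the weights of the resultant, and a moment inequality of Melbourne, Roysdon, Tang and Tkocz \cite{MRTT}.

\medskip
We turn next to the tree. When $N = 2$, the locus need not lie in any finite union of apartments (Example 2.5), so this part of Rumely's theorem has no direct analogue in higher dimensions. Suppose $N=1$. A fixed point of $\varphi$ in $\PP^1_\Berk$ is {\em repelling} if it is of type I with multiplier of absolute value greater than $1$, or of type II with local degree at least $2$. Let $\Gamma_\Repel$ be the tree spanned by the repelling fixed points. Rumely \cite{R2} replaced his original tree by the subtree spanned by $\Gamma_\Repel$ and all the type I fixed points. In (\cite{R1}, \S3) he proposed that the attracting and repelling fixed points might suffice. We show that this is correct exactly when $d \ge 4$, and that the attracting points are then unnecessary.

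\begin{theorem} \label{TreeThm}
Let $N = 1$. If $d \ge 4$, then $\MinRes(\varphi) \subseteq \Gamma_\Repel$. If $d = 3$, then $\MinRes(\varphi)$ meets $\Gamma_\Repel$. For $d = 2$ and for $d = 3$, there is a $\varphi$ such that $\MinRes(\varphi)$ is not contained in the tree spanned by the attracting and repelling fixed points.
\end{theorem}

Section \ref{ProofSection} contains the proof of Theorem \ref{MainThm}, apart from the examples it calls for, which are constructed in Section \ref{ExamplesSection}. Section \ref{DiscussionSection} gives applications and open questions. Theorem \ref{TreeThm} is proved in Section \ref{N=1Section}.

\section{Proof of the Main Theorem} \label{ProofSection}

We use the following properties of the resultant of forms $F_0, \ldots, F_N$ of degrees $d_0, \ldots, d_N$ (see \cite{Jo}, or \cite{GKZ}, Chapter 13). It is a polynomial over $\ZZ$, homogeneous of degree $\prod_{j \ne i} d_j$ in the coefficients of $F_i$, which vanishes exactly when the forms have a nontrivial common zero. It is multiplicative in each argument, and for linear forms it is the determinant. If $F_i = X_i$, it is, up to sign, the resultant of the restrictions of the other forms to $X_i = 0$. Finally, if $F$ and $G$ are tuples of forms of degree $d$ and $D$ respectively, then
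\begin{equation} \label{ChainRule}
\Res(F \circ G) \ = \ \Res(F)^{D^N} \Res(G)^{d^{N+1}} \ .
\end{equation}
In particular $F^\gamma = \gamma^{-1} \circ F \circ \gamma$ satisfies
\begin{equation} \label{ConjRule}
\Res(F^\gamma) \ = \ \det(\gamma)^{d^N(d-1)} \Res(F) \ .
\end{equation}

Write $F_{i,\alpha}$ for the coefficient of $X^\alpha$ in $F_i$. Let $e_0, \ldots, e_N$ be the standard basis of $\RR^{N+1}$, and put $\one = (1, \ldots, 1)$. For $u \in \RR$ put $u_+ = \max(u,0)$.

\begin{lemma} \label{FormulaLemma}
Let $F$ be any representation of $\varphi$. The formula
\begin{equation} \label{MainFormula}
\begin{split}
\ordRes_\varphi(\zeta_{\gamma,a}) \ = \ & \ord(\Res(F^\gamma)) + d^N(d-1) \ip{a}{\one} \\
& \ - (N+1) d^N \min_{i,\alpha} \big( \ord(F^\gamma_{i,\alpha}) + \ip{a}{\alpha - e_i} \big)
\end{split}
\end{equation}
defines the unique continuous extension of $\ordRes_\varphi(\cdot)$ to $\cB^N$. The extension is convex and piecewise affine on each apartment.
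\end{lemma}

\begin{proof}
Let $\| \cdot \|$ be the norm attached to $(\gamma,a)$, and let $\mu$ be the minimum in (\ref{MainFormula}). The supremum of a polynomial on a polydisc in $K^{N+1}$ is its Gauss norm, so
\[
\sup_{z \ne 0} \frac{\|F(z)\|}{\|z\|^d} = q^{-\mu} \ , \qquad
\sup_{v_i \ne 0} \frac{|\det(v_0, \ldots, v_N)|}{\|v_0\| \cdots \|v_N\|} = |\det(\gamma)| \, q^{-\ip{a}{\one}} \ .
\]
Together with (\ref{ConjRule}), this shows that the right side of (\ref{MainFormula}) depends only on the norm. It is unchanged when a multiple of $\one$ is added to $a$, since $\ip{\one}{\alpha - e_i} = d-1$. For $a = 0$ it equals $\ordRes(\varphi^\gamma)$. On each apartment it is a maximum of finitely many affine functions, with gradients bounded in terms of $N$ and $d$. Hence it is Lipschitz on $\cB^N$. Uniqueness follows from the density of the type II points.
\end{proof}

{\bf A lower bound for resultants.} We begin with two lemmas. The first is a version of Rouch\'e's theorem.

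\begin{lemma} \label{RoucheLemma}
Let $P$ and $Q$ be $(N+1)$-tuples of forms of degree $D$. Suppose that for each nonzero $z \in K^{N+1}$ there is an $i$ such that $P_i(z) \ne 0$ and $|Q_i(z)| \le |P_i(z)|$. Then $\ord(\Res(Q)) \ge \ord(\Res(P))$.
\end{lemma}

\begin{proof}
If $|t| < 1$, then $P + tQ$ has no nontrivial zero. Thus the polynomial $t \mapsto \Res(P + tQ)$ has no root in the open unit disc, so none of its coefficients is larger in absolute value than its constant term $\Res(P)$. The coefficient of $t^{(N+1)D^N}$ is $\Res(Q)$.
\end{proof}

For a function $h$ on a simplex $\Sigma$, let $\mean_\Sigma(h)$ be its average with respect to the uniform measure.

\begin{lemma} \label{UnmixedLemma}
Let $r, D \ge 1$, and let $h$ be a continuous convex function on the simplex $\Sigma = \{ u \in \RR_{\ge 0}^r : \sum u_j = D \}$. Let $G_1, \ldots, G_r$ be forms of degree $D$ in $r$ variables such that $\ord(G_{i,\beta}) \ge h(\beta)$ for all $i$ and $\beta$. Then
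\[
\ord(\Res(G_1, \ldots, G_r)) \ \ge \ r D^{r-1} \mean_\Sigma(h) \ .
\]
\end{lemma}

\begin{proof}
The case $r=1$ is trivial. To each monomial of the resultant attach the vector $(n_\beta)$, where $n_\beta$ is its total degree in $G_{1,\beta}, \ldots, G_{r,\beta}$. It is enough to prove that $\sum_\beta n_\beta h(\beta) \ge r D^{r-1} \mean_\Sigma(h)$.

By a theorem of Kapranov, Sturmfels and Zelevinsky (\cite{KSZ}; see \cite{GKZ}, Chapter 8, \S3), the convex hull of the vectors $(n_\beta)$ is the secondary polytope of the set of lattice points of $\Sigma$. That is, it is the convex hull of the vectors
\[
n_\beta^T \ = \sum_{\sigma \in T, \ \beta \text{ a vertex of } \sigma} \Vol(\sigma) \ .
\]
Here $T$ runs over the triangulations of $\Sigma$ with lattice vertices, $\sigma$ runs over the maximal simplices, and $\Vol$ is normalized so that $\Vol(\Sigma) = D^{r-1}$. By convexity, the sum of the values of $h$ at the $r$ vertices of $\sigma$ is at least $r \mean_\sigma(h)$. Hence
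\[
\sum_\beta n_\beta^T h(\beta) \ \ge \ r \sum_{\sigma \in T} \Vol(\sigma) \mean_\sigma(h) \ = \ r D^{r-1} \mean_\Sigma(h) \ . \qedhere
\]
\end{proof}

For $0 \le \theta \le 1$, let $\nu_\theta$ be the probability measure $\theta \delta_0 + (1-\theta) e^{-u} du$ on $[0,\infty)$. It has mean $1-\theta$, variance $1 - \theta^2$, and characteristic function $(1 - \mathrm{i} \theta t)/(1 - \mathrm{i} t)$. From now on, $\theta = 1/d$, and
\[
\xi \ = \ (\xi_0, \ldots, \xi_N)
\]
is a random vector whose coordinates are independent with law $\nu_\theta$.

The order of a resultant with respect to a weight on its coefficients is in general a mixed integral (see \cite{DJS} and the references there). The next proposition gives an explicit lower bound when the weight is a convex homogeneous function of $\alpha - e_i$. The idea is to compare $F$ with a system whose $i$-th form is divisible by $X_i$, because the resultant of such a system factors over the faces of a simplex.

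\begin{proposition} \label{KeyProp}
Let $f(w) = \max_j \ip{b_j}{w}$ be a maximum of finitely many linear forms on $\RR^{N+1}$. Let $F$ be a tuple of forms of degree $d$ with $\ord(F_{i,\alpha}) \ge f(\alpha - e_i)$ for all $i$ and $\alpha$. Then
\[
\ord(\Res(F)) \ \ge \ d^{N+1} \, \EE f(\xi) \ .
\]
\end{proposition}

\begin{proof}
After multiplying $\ord$ and $f$ by the same positive constant, we may assume that $\QQ \subseteq \ord(K^\times)$. We may also assume that the $b_j$ are rational. Indeed, since $\ip{\one}{\alpha - e_i} > 0$, the hypothesis persists when $b_j$ is replaced by a rational vector close enough to $b_j - \varepsilon \one$, and $\EE f(\xi)$ is continuous in the $b_j$. As $\cO^\times$ is divisible, there is a homomorphism $s : \ord(K^\times) \to K^\times$ with $\ord(s(t)) = t$.

Let $\Delta = \{ w \in \RR_{\ge 0}^{N+1} : \sum w_i = d-1 \}$. For a nonempty set $I \subseteq \{0, \ldots, N\}$, let $\Delta_I$ be the face of $\Delta$ consisting of the vectors supported in $I$. The sets $\{ w \in \Delta : f(w) = \ip{b_j}{w} \}$ are rational polytopes covering $\Delta$. Choose an integer $M \ge 1$ such that all their vertices lie in $\frac{1}{M} \ZZ^{N+1}$, and put $\cA = M\Delta \cap \ZZ^{N+1}$.

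\smallskip
{\em Step 1: An auxiliary system.} For a nonempty $S \subseteq \cA$, let $I(S)$ be the set of $i$ such that $\beta_i > 0$ for some $\beta \in S$. We claim there are $u_{i,\beta} \in \cO$, for $0 \le i \le N$ and $\beta \in \cA$, such that for every such $S$ the reduced equations
\begin{equation} \label{Generic}
\sum_{\beta \in S} \widetilde{u}_{i,\beta} \, y^\beta \ = \ 0 \qquad (i \in I(S))
\end{equation}
have no common solution $y \in (\tk^\times)^{I(S)}$. To see this, note that the equations are homogeneous, so $y$ may be taken in a torus of dimension $\#I(S) - 1$. Each $y$ imposes $\#I(S)$ independent linear conditions on the $\widetilde{u}_{i,\beta}$. The bad choices therefore lie in a proper Zariski closed set. There are finitely many $S$, so the claim follows. Put
\begin{gather*}
G_i \ = \ \sum_{\beta \in \cA} u_{i,\beta} \, s\big(f(\beta/M)\big) X^\beta \ , \\
P_i \ = \ X_i^M G_i \ , \qquad Q_i \ = \ F_i(X_0^M, \ldots, X_N^M) \ .
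\end{gather*}
Both $P_i$ and $Q_i$ have degree $Md$.

\smallskip
{\em Step 2: $P$ and $Q$ satisfy the hypothesis of Lemma {\rm \ref{RoucheLemma}}.} Let $z \ne 0$ have support $J$. For $j \in J$ write $z_j = s(t_j) y_j$ with $y_j \in \cO^\times$. On the space of vectors supported in $J$, consider the convex function
\[
g(w) \ = \ f(w) + M \sum_{j \in J} t_j w_j \ .
\]
Let $\mu$ be its minimum on $\Delta_J$, and let $S$ be the set of $\beta \in \cA \cap M\Delta_J$ with $g(\beta/M) = \mu$. The minimum is attained at a vertex of one of the polytopes above, so $S$ is nonempty. We have
\[
G_i(z) \ = \sum_{\beta \in \cA \cap M\Delta_J} u_{i,\beta} \, s\big(g(\beta/M)\big) \, y^\beta \ .
\]
Thus $G_i(z)/s(\mu)$ lies in $\cO$, and its reduction is the left side of (\ref{Generic}), evaluated at the reduction of $y$. It follows that there is an $i \in I(S) \subseteq J$ with $\ord(G_i(z)) = \mu$. For this $i$,
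\[
\ord(P_i(z)) \ = \ \mu + M t_i \ < \ \infty \ .
\]

Since $i \in I(S)$, there is a $w \in \Delta_J$ with $g(w) = \mu$ and $w_i > 0$. Let $\alpha$ be an exponent of degree $d$ supported in $J$. The only coordinate of $\alpha - e_i$ which can be negative is the $i$-th, so $(1-\varepsilon) w + \varepsilon (\alpha - e_i)$ belongs to $\Delta_J$ for small $\varepsilon > 0$. By convexity, $g(\alpha - e_i) \ge \mu$. Hence
\[
\ord(F_{i,\alpha} z^{M\alpha}) \ \ge \ g(\alpha - e_i) + M t_i \ \ge \ \mu + M t_i \ .
\]
The other terms of $Q_i(z)$ vanish, so $|Q_i(z)| \le |P_i(z)|$. Lemma \ref{RoucheLemma} and (\ref{ChainRule}) now give
\begin{equation} \label{Compare}
M^N \ord(\Res(F)) \ = \ \ord(\Res(Q)) \ \ge \ \ord(\Res(P)) \ .
\end{equation}

{\em Step 3: The resultant of $P$.} For nonempty $I$, let $R_I$ be the resultant of the forms $G_i$, $i \in I$, after the variables $X_j$ with $j \notin I$ have been set to zero. By multiplicativity,
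\[
\Res(P) \ = \ \pm \prod_{I \ne \emptyset} R_I^{\,M^{N+1-\#I}} \ .
\]
Lemma \ref{UnmixedLemma}, with $D = M(d-1)$ and $h(\beta) = f(\beta/M)$, gives
\[
\ord(R_I) \ \ge \ \#I \cdot \big(M(d-1)\big)^{\#I - 1} \mean_{\Delta_I}(f) \ .
\]
On inserting this in (\ref{Compare}), the powers of $M$ cancel, and we get
\begin{equation} \label{FaceSum}
\ord(\Res(F)) \ \ge \ \sum_{I \ne \emptyset} (d-1)^{\#I} \cdot \frac{\#I}{d-1} \, \mean_{\Delta_I}(f) \ .
\end{equation}

The support of $\xi$ equals $I$ with probability $(d-1)^{\#I}/d^{N+1}$. Conditionally on this event, the nonzero coordinates are independent standard exponential variables. Their sum has mean $\#I$ and is independent of the vector $(d-1)\xi/\sum \xi_i$, which is uniformly distributed on $\Delta_I$. Since $f$ is positively homogeneous, the conditional expectation of $f(\xi)$ is $\frac{\#I}{d-1} \mean_{\Delta_I}(f)$. So the right side of (\ref{FaceSum}) is $d^{N+1} \EE f(\xi)$.
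\end{proof}

\begin{corollary} \label{TwoPointCor}
Let $x$ and $y$ lie in the apartment of $\gamma$. Then one can write $x = \zeta_{\gamma,b}$ and $y = \zeta_{\gamma,b-a}$ in such a way that
\begin{align}
\ordRes_\varphi(x) \ &\ge \ d^{N+1} \, \EE \ip{a}{\xi}_+ \ , \label{TwoPoint1} \\
\ordRes_\varphi(x) - \ordRes_\varphi(y) \ &= \ d^N(d-1) \ip{a}{\one} \ = \ d^{N+1} \, \EE \ip{a}{\xi} \ . \label{TwoPoint2}
\end{align}
\end{corollary}

\begin{proof}
Since $d \ge 2$, we can adjust the coordinate vectors of $x$ and $y$ by multiples of $\one$ so that the minimum in (\ref{MainFormula}) is $0$ for both. Call them $b$ and $b - a$. As $\EE \xi_i = (d-1)/d$, we then have
\[
\ordRes_\varphi(x) \ = \ \ord(\Res(F^\gamma)) + d^{N+1} \EE \ip{b}{\xi} \ ,
\]
and similarly for $y$. This gives (\ref{TwoPoint2}). Also $\ord(F^\gamma_{i,\alpha}) \ge f(\alpha - e_i)$, where
\[
f(w) \ = \ \max\big( -\ip{b}{w}, -\ip{b-a}{w} \big) \ = \ \ip{a}{w}_+ - \ip{b}{w} \ .
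\]
Applying Proposition \ref{KeyProp} to $F^\gamma$ gives (\ref{TwoPoint1}).
\end{proof}

{\bf A Khinchin-type inequality.} It remains to compare the right side of (\ref{TwoPoint1}) with the Euclidean norm. Call a real random variable {\em log-concave} if it has a log-concave density. By Pr\'ekopa's theorem \cite{Pr}, marginals of log-concave functions are log-concave. In particular, sums and differences of independent log-concave variables are log-concave. We will use the case $p=1$ of (\cite{MRTT}, Theorem 1), which builds on work of Eitan \cite{Ei}:
\begin{equation} \label{MRTTIneq}
\EE |W| \ \ge \ \big( \tfrac{1}{2} \EE W^2 \big)^{1/2} \quad \text{if $W$ is log-concave and $\EE W = 0$.}
\end{equation}
The variable $\ip{a}{\xi}$ has an atom at $0$, so (\ref{MRTTIneq}) does not apply to it. The following lemma will let us compare it with a variable which is log-concave. The letter $\cE$, with or without decorations, denotes a standard exponential variable, independent of the other variables present.

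\begin{lemma} \label{LogConcaveLemma}
Let $\eta_1, \ldots, \eta_m$ be independent, with laws $\nu_{\theta_1}, \ldots, \nu_{\theta_m}$, where $0 \le \theta_j \le 1$. If $c > 0$ and $0 < c_j \le c$ for each $j$, then $c \cE + \sum c_j \eta_j$ is log-concave.
\end{lemma}

\begin{proof}
Put $A = \sum c_j \eta_j$. The density of $c\cE + A$ at $x$ is $c^{-1} e^{-x/c} \Phi(x)$, where
\[
\Phi(x) \ = \ \EE \big( e^{A/c} \, 1_{\{A \le x\}} \big) \ .
\]
This is continuous in $c$, so we may assume that $\lambda_j = 1/c_j - 1/c > 0$ for each $j$. Multiply the law of $c_j \eta_j$ by $e^{u/c}$ and normalize it to have mass $1$. The resulting law has distribution function $1 - p_j e^{-\lambda_j u}$ on $[0,\infty)$, for some $p_j \in [0,1]$. It is the law of $h_j(\cE_j)$, where
\[
h_j(v) \ = \ \lambda_j^{-1} \big( \ln p_j - \ln(1 - e^{-v}) \big)_+ \ ,
\]
with $h_j = 0$ if $p_j = 0$. Each $h_j$ is convex on $(0,\infty)$. Now $\Phi(x)$ is a constant multiple of
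\[
\int_{(0,\infty)^m} 1_{\{ h_1(v_1) + \cdots + h_m(v_m) \le x \}} \ e^{-(v_1 + \cdots + v_m)} \, dv \ .
\]
The integrand is log-concave in $(x,v)$, so $\Phi$ is log-concave by Pr\'ekopa's theorem.
\end{proof}

\begin{proposition} \label{KhinchinProp}
If $a \in \RR^{N+1}$ and $\sum a_i = 0$, then
\[
\EE \ip{a}{\xi}_+ \ \ge \ \frac{1-\theta^2}{\sqrt{8}} \, \|a\|_2 \ .
\]
\end{proposition}

\begin{proof}
Assume $a \ne 0$ and put $X = \ip{a}{\xi}$. Since $\EE X = 0$, we have $\EE X_+ = \frac12 \EE|X|$. So we are free to permute the $a_i$ and to multiply $a$ by a nonzero real number.

\smallskip
{\em Case 1: $a_i^2 \le \frac12 \|a\|_2^2$ for all $i$.} Here we follow Haagerup's method \cite{Ha}. Normalize so that $\|a\|_2^2 = 2$; then $a_i^2 \le 1$. The function $L(u) = \ln(1+u) - \ln(1 + \theta^2 u)$ is concave on $[0,\infty)$, and $L(0) = 0$. Hence the characteristic function $\chi$ of $X$ satisfies
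\[
-2 \ln |\chi(t)| \ = \ \sum_i L(a_i^2 t^2) \ \ge \ \sum_i a_i^2 L(t^2) \ = \ 2 L(t^2) \ .
\]
That is, $|\chi(t)| \le (1 + \theta^2 t^2)/(1+t^2)$. Therefore
\[
\EE|X| \ = \ \frac{2}{\pi} \int_0^\infty \frac{1 - \operatorname{Re} \chi(t)}{t^2} \, dt \ \ge \ \frac{2}{\pi} \int_0^\infty \frac{1-\theta^2}{1+t^2} \, dt \ = \ 1 - \theta^2 \ ,
\]
which is the desired inequality. Note that equality holds for $a = e_i - e_j$, $i \ne j$.

\smallskip
{\em Case 2: $a_i^2 > \frac12 \|a\|_2^2$ for some $i$.} We may assume that $a_0 = 1$ and $\sum_{i \ge 1} a_i^2 = \sigma^2$, with $0 < \sigma < 1$. Put
\[
Z = \sum_{i \ge 1} a_i \xi_i \ , \qquad T = \theta \sigma \cE' + \theta(1-\sigma) \ , \qquad W = \cE + Z - T \ .
\]
Then $\EE W = 1 - (1-\theta) - \theta = 0$, and
\[
\EE W^2 \ = \ 1 + (1-\theta^2)\sigma^2 + \theta^2 \sigma^2 \ = \ \|a\|_2^2 \ .
\]
By (\ref{MRTTIneq}), it suffices to show that $\EE X_+ \ge (1-\theta^2) \EE W_+$ and that $W$ is log-concave.

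For the first assertion, observe that $T \ge 0$ and
\[
\EE e^{-T} \ = \ \frac{e^{-\theta(1-\sigma)}}{1 + \theta \sigma} \ \le \ \frac{1}{(1 + \theta(1-\sigma))(1 + \theta\sigma)} \ \le \ \frac{1}{1+\theta} \ .
\]
Fix $z \in \RR$ and put $z_0 = \min(z,0)$. Since $\EE(\cE + u)_+ = e^u$ for $u \le 0$,
\[
\EE(\cE + z - T)_+ \ \le \ z_+ + \EE(\cE + z_0 - T)_+ \ \le \ z_+ + \frac{e^{z_0}}{1+\theta} \ .
\]
On the other hand, $\EE(\xi_0 + z)_+ = z_+ + (1-\theta) e^{z_0}$. Thus
\[
\EE(\xi_0 + z)_+ \ \ge \ (1-\theta^2) \, \EE(\cE + z - T)_+ \ .
\]
Integrating against the law of $Z$ gives $\EE X_+ \ge (1-\theta^2) \EE W_+$.

For the second assertion, write $W = U - V - \theta(1-\sigma)$, where
\[
U \ = \ \cE + \sum_{i \ge 1, \ a_i > 0} a_i \xi_i \ , \qquad V \ = \ \theta\sigma \cE' + \sum_{a_i < 0} |a_i| \xi_i
\]
are independent. By Lemma \ref{LogConcaveLemma}, $U$ is log-concave. Let $c = |a_k|$ be the largest of the $|a_i|$ with $a_i < 0$; then $c \le \sigma$. If $c \le \theta\sigma$, the lemma applies to $V$ directly. Suppose $c > \theta \sigma$, and let $\eta$ be an independent variable with law $\nu_{c/\sigma}$. The variables $\theta\sigma\cE' + c\,\xi_k$ and $c\,\cE' + \theta\sigma\eta$ both have characteristic function
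\[
\frac{1 - \mathrm{i}\theta c t}{(1 - \mathrm{i} c t)(1 - \mathrm{i}\theta\sigma t)} \ .
\]
So we may replace the first by the second without changing the law of $V$, and then the lemma applies. In either case $V$ is log-concave, and hence so is $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The assertions about the extension are in Lemma \ref{FormulaLemma}.

To prove $(A)$, suppose $\ordRes_\varphi(x) \ge \ordRes_\varphi(y)$, and take $a$ as in Corollary \ref{TwoPointCor}. Write $a = a' + c \one$ with $\sum a'_i = 0$, so that $\rho(x,y) = \sqrt{2} \|a'\|_2$. By (\ref{TwoPoint2}) we have $c \ge 0$, and hence $\ip{a}{\xi} \ge \ip{a'}{\xi}$. Now (\ref{TwoPoint1}) and Proposition \ref{KhinchinProp} give
\[
\ordRes_\varphi(x) \ \ge \ d^{N+1} \, \frac{1 - d^{-2}}{\sqrt{8}} \, \|a'\|_2 \ = \ \frac{d^{N-1}(d^2-1)}{4} \, \rho(x,y) \ .
\]

Next we show that the minimum is attained at a type II point. By $(A)$ and the theorem on elementary divisors, there is a $B \in |K^\times|$ such that each type II point $x$ with $\ordRes_\varphi(x) \le \ordRes(\varphi)$ has the form $\gamma(\zeta_G)$, with $\gamma$ in the affinoid
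\[
\Omega \ = \ \{ \gamma \in \SL_{N+1}(K) : |\gamma_{ij}| \le B \text{ for all } i, j \} \ .
\]
By (\ref{ConjRule}), minimizing $\ordRes(\varphi^\gamma)$ on $\Omega$ amounts to minimizing $\max_{i,\alpha} |F^\gamma_{i,\alpha}|$. The $F^\gamma_{i,\alpha}$ are regular functions of $\gamma$ with no common zero. Cover $\Omega$ by the finitely many rational subdomains on which a given one of them has the largest absolute value. On such a subdomain that function is a unit, and the maximum modulus principle (\cite{BGR}, \S6.2.1), applied to its reciprocal, shows that its absolute value attains a minimum. Thus $\ordRes_\varphi(\cdot)$ has a minimum on the type II points. By density, this is its minimum on $\cB^N$.

The bounds in $(B)$ and $(C)$ follow from $(A)$, unless $N=1$ and $d$ is even. In that case (\ref{MainFormula}) shows that all slopes of $\ordRes_\varphi(\cdot)$ are odd multiples of $d$. So $\MinRes(\varphi)$ is a single point $y$, and if $\rho(\zeta_G, y) = 2\tau$, then $\ordRes(\varphi) - \ordRes_\varphi(y) \ge 2d\tau$. Apply Corollary \ref{TwoPointCor} with $x = \zeta_G$, ordering the coordinates so that $a_0 - a_1 = 2\tau$. By (\ref{TwoPoint2}), $a_0 + a_1 \ge 2\tau/(d-1)$. Hence
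\[
a_0 \ \ge \ \frac{d\tau}{d-1} \ , \qquad a_1 \ \ge \ -\kappa \, \frac{d\tau}{d-1} \ , \qquad \text{where } \kappa = \frac{d-2}{d} \ .
\]
We have
\[
\EE(\xi_0 - \kappa \xi_1)_+ \ = \ (1-\theta) \, \EE e^{-\kappa \xi_1} \ = \ (1-\theta) \frac{1 + \theta\kappa}{1+\kappa} \ = \ \frac{(d-1)(d+2)}{2d^2} \ .
\]
So (\ref{TwoPoint1}) gives $\ordRes(\varphi) \ge d(d+2)\tau/2 = \rho(\zeta_G,y)/C(1,d)$, as required.

If $\ordRes_\varphi(\cdot)$ is constant on a nonempty open subset of an apartment, then one of the affine functions in (\ref{MainFormula}) has gradient zero. This means that $(N+1)(\alpha - e_i) = (d-1)\one$ for some $i$ and $\alpha$, so $N+1$ divides $d-1$.

The bounds in $(B)$ and $(C)$ are attained in Examples 2.1, 2.2 and 2.3, and Example 2.4 gives the remaining implication in $(D)$.
\end{proof}

\section{Examples} \label{ExamplesSection}

We need two tests for minimality. In both, $F$ is a normalized representation of $\varphi$, and $\tF$ is its reduction over $\tk$.

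The first test is for $N = 1$, where $\varphi(z) = F_0(z,1)/F_1(z,1)$, and is a restatement of the one in (\cite{R1}, \S1). Let $A = \gcd(\tF_0, \tF_1)$, and let $\psi = (\tF_0/A : \tF_1/A)$ be the reduced map on $\PP^1(\tk)$, which may be constant. For $c \in \PP^1(\tk)$, let $n(c)$ be the multiplicity of $c$ as a zero of $A$. Put $m(c) = n(c) + 1$ if $\psi(c) = c$, and $m(c) = n(c)$ otherwise. Then the slope of $\ordRes_\varphi(\cdot)$ at $\zeta_G$ in the direction $c$ is
\begin{equation} \label{Slope}
d^2 + d - 2d \, m(c) \ .
\end{equation}
Indeed, we may assume $c = 0$. If $\ell_i$ is the order of vanishing of $\tF_i(z,1)$ at $0$, then $m(0) = \min(\ell_0, \ell_1 + 1)$, and (\ref{Slope}) follows from (\ref{MainFormula}) on taking $a = (t,0)$ with $t>0$ small. By convexity,
\begin{equation} \label{Test}
\zeta_G \in \MinRes(\varphi) \quad \Longleftrightarrow \quad m(c) \le (d+1)/2 \ \text{ for all } c \in \PP^1(\tk) \ .
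\end{equation}

The second test is for arbitrary $N$. It also follows from the results of Kempf \cite{Ke} and of Szpiro, Tepper and Williams \cite{STW}, but a direct proof is short. By the {\em weights} of $\tF$ we mean the vectors $\alpha - e_i$ for which $\tF_{i,\alpha} \ne 0$.

\begin{lemma} \label{TorusLemma}
Suppose there are distinct integers $k_0, \ldots, k_N$ such that $\tF$ is invariant under conjugation by $\diag(\lambda^{k_0}, \ldots, \lambda^{k_N})$ for all $\lambda \in \tk^\times$. Suppose also that $\one$ is a linear combination of the weights of $\tF$ with nonnegative coefficients. Then $\zeta_G \in \MinRes(\varphi)$.
\end{lemma}

\begin{proof}
Suppose $\ordRes_\varphi(x) < \ordRes(\varphi)$. Using an apartment through $\zeta_G$, write $x = \zeta_{\gamma,a}$ with $\gamma \in \GL_{N+1}(\cO)$, $\sum a_i = 0$ and $a_0 \le \cdots \le a_N$. By (\ref{MainFormula}), the reduction of $F^\gamma$ lies in the space $V_a$ of tuples all of whose weights $w$ satisfy $\ip{a}{w} > 0$. This space is stable under conjugation by upper triangular matrices. Hence $\{ g \in \GL_{N+1}(\tk) : \tF^g \in V_a \}$ is the preimage of a nonempty closed subset of the flag variety.

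That subset is stable under the given one-parameter group, so by Borel's fixed point theorem it contains a fixed flag. Since the $k_i$ are distinct, this is a coordinate flag. Thus some permutation $a'$ of $a$ satisfies $\ip{a'}{w} > 0$ for every weight $w$ of $\tF$. This gives $\ip{a'}{\one} > 0$, a contradiction.
\end{proof}

In the examples, $t \in K^\times$ has valuation $\tau > 0$. We say that $(F,\gamma)$ is an {\em extremal pair} if $F$ is normalized, $\zeta_G \in \MinRes(\varphi)$, $\gamma$ is diagonal with determinant $1$, $F^\gamma$ is integral, and
\[
\rho(\zeta_G, \gamma(\zeta_G)) \ = \ \frac{4}{d^{N-1}(d^2-1)} \ordRes(\varphi) \ > \ 0 \ .
\]
Then $\gamma(\zeta_G) \in \MinRes(\varphi)$ by (\ref{ConjRule}), so equality holds in parts $(A)$, $(B)$ and $(C)$ of Theorem \ref{MainThm}.

\medskip
\noindent{\bf Example 2.1.} {\em Equality when $N = 1$.} Put $\ell = \lfloor d/2 \rfloor + 1$ and
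\[
F \ = \ \big( \, Y^{d-\ell}(X - t^2 Y)^\ell, \ X^{\ell-1}(Y - X)^{d+1-\ell} \, \big) \ .
\]
By multiplicativity, $\ordRes(\varphi) = 2\tau \, \ell(\ell-1) = 2\tau/C(1,d)$. For $\gamma = \diag(t, t^{-1})$ we have $\rho(\zeta_G, \gamma(\zeta_G)) = 2\tau$ and
\[
F^\gamma \ = \ t^{2\ell - d - 1} \big( \, Y^{d-\ell}(X - Y)^\ell, \ X^{\ell-1}(Y - t^2 X)^{d+1-\ell} \, \big) \ .
\]
For $\varphi^\gamma$, the common factor is $A = Y^{d-\ell}$ and the reduced map is $(z-1)^\ell/z^{\ell-1}$. So $m(\infty) = d + 1 - \ell \le (d+1)/2$, and $m(c) \le 1$ for $c \ne \infty$. By (\ref{Test}), $\gamma(\zeta_G) \in \MinRes(\varphi)$. Thus the radius in Theorem \ref{MainThm}$(B)$ is attained. If $d$ is odd, then $2\ell = d+1$, so $F^\gamma$ is normalized. In that case $\zeta_G \in \MinRes(\varphi)$ as well, and $(F,\gamma)$ is an extremal pair.

\medskip
\noindent{\bf Example 2.2.} {\em Equality when $N = 2$ and $d = 2k$ is even.} Put
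\[
F \ = \ \big( \, X(Z - tX)^{d-1}, \ Y(Z - tY)^{d-1}, \ (XY)^k + Z^d \, \big) \ .
\]
The resultant of two linear forms and $F_2$ is, up to sign, the value of $F_2$ at their cross product. Hence
\begin{align*}
\pm \Res(F) \ &= \ F_2(0,0,1) \cdot F_2(0,1,t)^{d-1} \cdot F_2(1,0,t)^{d-1} \cdot F_2(t,t,t^2)^{(d-1)^2} \\
&= \ t^{2d(d-1)} (t^d + t^{2d})^{(d-1)^2} \ ,
\end{align*}
so $\ordRes(\varphi) = d(d^2-1)\tau$. The reduction
\[
\tF \ = \ \big( XZ^{d-1}, \ YZ^{d-1}, \ (XY)^k + Z^d \big)
\]
is invariant under $\diag(\lambda, \lambda^{-1}, 1)$. Its weights are $(0,0,d-1)$ and $(k,k,-1)$, and $\one$ is a positive combination of them. By Lemma \ref{TorusLemma}, $\zeta_G \in \MinRes(\varphi)$.

For $\delta = \diag(t, t^{-1}, 1)$, the tuple
\[
F^\delta \ = \ \big( \, X(Z - t^2 X)^{d-1}, \ Y(Z - Y)^{d-1}, \ (XY)^k + Z^d \, \big)
\]
is normalized, and by symmetry so is $F^{\delta^{-1}}$. Thus $\delta(\zeta_G)$ and $\delta^{-1}(\zeta_G)$ lie in $\MinRes(\varphi)$. Their distance is $4\tau$, so $(F^{\delta^{-1}}, \delta^2)$ is an extremal pair.

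\medskip
\noindent{\bf Example 2.3.} {\em Equality in all dimensions.} Let $(F,\gamma)$ be an extremal pair in dimension $N$. We show that
\[
F' \ = \ (F_0, \ldots, F_N, X_{N+1}^d) \ , \qquad \gamma' \ = \ \diag(\gamma, 1)
\]
form an extremal pair in dimension $N+1$. We have $\Res(F') = \pm\Res(F)^d$, the tuple $(F')^{\gamma'}$ is integral, and $\gamma'$ moves the Gauss point the same distance as $\gamma$ does. It remains to see that $F'$ has minimal resultant.

By column reduction over $\cO$, each type II point of $\cB^{N+1}$ is $g(\zeta_G)$ for some upper triangular $g$. Scale $g$ so that $(F')^g$ is normalized. Let $g_1$ be its upper left block of size $N+1$, and let $c$ be its last diagonal entry. The restriction of $(F')^g$ to $X_{N+1} = 0$ is $(F^{g_1}, 0)$, so $F^{g_1}$ is integral. Since $F$ has minimal resultant, (\ref{ConjRule}) gives $\ord(\det(g_1)) \ge 0$. The last component of $(F')^g$ is $c^{d-1} X_{N+1}^d$, so $\ord(c) \ge 0$. Therefore $\ord(\det(g)) \ge 0$, and $\ord(\Res((F')^g)) \ge \ord(\Res(F'))$.

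Starting from Example 2.1 if $d$ is odd, and from Example 2.2 if $d$ is even, we obtain extremal pairs for all $N \ge 2$ and $d \ge 2$.

\medskip
\noindent{\bf Example 2.4.} {\em A locus of full dimension.} Suppose $d = 1 + k(N+1)$, and put
\[
F_i \ = \ X_i (X_0 \cdots X_N)^k + t X_i^d \ .
\]
The resultant is a monic polynomial in $t$, so we can choose $t$ with $\Res(F) \ne 0$. The only weight of $\tF$ is $k\one$, so $\tF$ is invariant under all diagonal matrices of determinant $1$. By Lemma \ref{TorusLemma}, $\zeta_G \in \MinRes(\varphi)$. By (\ref{MainFormula}), $\MinRes(\varphi)$ then contains the $N$-dimensional simplex in the standard apartment defined by $\sum a_i = 0$ and $a_i \ge -\tau/(d-1)$.

\medskip
\noindent{\bf Example 2.5.} {\em A locus which lies in no finite union of apartments.} Let $N = 2$ and $d = 2k+1$. Put $Q = XY - Z^2$ and
\[
F \ = \ Q^k \cdot (X,Y,Z) + t \cdot (X^d, Y^d, Z^d) \ ,
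\]
where again $t$ is chosen so that $\Res(F) \ne 0$. The reduction is invariant under $\diag(\lambda,\lambda^{-1},1)$, and its weights include $(k,k,0)$ and $(0,0,2k)$. So $\zeta_G \in \MinRes(\varphi)$ by Lemma \ref{TorusLemma}.

Fix $b \in K$ with $0 < \ord(b) \le \tau/(d+1)$. For $c \in \cO$, put $\gamma_c = u_c \cdot \diag(b, b^{-1}, 1)$, where
\[
u_c(X,Y,Z) \ = \ (X + c^2 Y + 2cZ, \ Y, \ Z + cY) \ .
\]
Then $\gamma_c$ has determinant $1$ and preserves $Q$, and the entries of $\gamma_c^{\pm 1}$ have valuation at least $-\ord(b)$. Hence $F^{\gamma_c}$ is integral, and $\gamma_c(\zeta_G) \in \MinRes(\varphi)$.

The matrix $\gamma_c^{-1} \gamma_{c'}$ has determinant $1$, and one of its entries is $b^{-2}(c'-c)^2$. So if $c$ and $c'$ have distinct reductions, the corresponding points are at distance at least $2\ord(b)$. Thus $\MinRes(\varphi)$ is bounded but not totally bounded, and it cannot be covered by finitely many apartments.

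\section{Applications and Questions} \label{DiscussionSection}

We will use the fact that $\rho(\zeta_{\gamma,b}, \zeta_{\gamma,b-a}) \ge \max a_i - \min a_i$.

\medskip
{\bf Models over a subfield.} Suppose $\varphi$ is defined over $H \subset K$. By Theorem \ref{MainThm}$(A)$, every $\gamma \in \GL_{N+1}(H)$ with $\ordRes(\varphi^\gamma) \le \ordRes(\varphi)$ moves $\zeta_G$ a distance at most $\frac{4}{d^{N-1}(d^2-1)} \ordRes(\varphi)$. If $H$ is a local field, this reduces the determination of all minimal models over $H$ to an explicit finite search. If $\ord(H^\times) = \ZZ$ and $\ordRes(\varphi) < d^{N-1}(d^2-1)/4$, it shows that the given model is the only minimal one over $H$, up to the stabilizer of $\zeta_G$.

Corollary \ref{TwoPointCor} also gives a bound in terms of the sum of the two resultant valuations. We state it over $\ZZ$.

\begin{corollary} \label{DivisibilityCor}
Let $\varphi$ be defined over $\QQ$, and let $\gamma$ be a nonsingular matrix with coprime integer entries and largest elementary divisor $D$. Let $F$ and $F'$ be representations of $\varphi$ and $\varphi^\gamma$, each with coprime integer coefficients. Then $D^{\,d^{N-1}(d^2-1)}$ divides $\big(\Res(F)\Res(F')\big)^2$.
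\end{corollary}

\begin{proof}
Fix a prime $p$ and take $K = {\mathbb C}_p$. Apply Corollary \ref{TwoPointCor} to $x = \zeta_G$ and $y = \gamma(\zeta_G)$, in the apartment given by the Smith normal form of $\gamma$. Then $a_i - a_j = \ord(D)$ for some $i \ne j$, and (\ref{TwoPoint1}) and (\ref{TwoPoint2}) give
\[
\ord\big(\Res(F) \Res(F')\big) \ \ge \ d^{N+1} \EE |\ip{a}{\xi}| \ .
\]
Let $\xi'$ be obtained from $\xi$ by interchanging $\xi_i$ and $\xi_j$. It has the same law as $\xi$, so
\[
2 \, \EE|\ip{a}{\xi}| \ \ge \ \EE|\ip{a}{\xi - \xi'}| \ = \ \ord(D) \, \EE|\xi_i - \xi_j| \ = \ (1 - d^{-2}) \ord(D) \ . \qedhere
\]
\end{proof}

{\bf Perturbations.} For $N=1$, Rumely (\cite{R1}, Theorem 0.2) showed that both the locus and the minimal value are preserved by perturbations of valuation greater than $\frac{2d^2+3d-1}{2d^2-2d} \ordRes(\varphi)$. Less precision is needed for the locus alone.

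\begin{corollary} \label{StabilityCor}
Let $\varphi$ and $\varphi'$ be endomorphisms of $\PP^N$ of degree $d$, with normalized representations $F$ and $F'$. If
\[
\ord(F' - F) \ > \ (d+1) \, C(N,d) \ordRes(\varphi) \ ,
\]
then $\MinRes(\varphi') = \MinRes(\varphi)$.
\end{corollary}

\begin{proof}
Choose $r > C(N,d) \ordRes(\varphi)$ with $(d+1) r < \ord(F'-F)$. A point of the closed ball of radius $r$ about $\zeta_G$ can be written as $\zeta_{\gamma,a}$, with $\gamma \in \GL_{N+1}(\cO)$ and $\max a_i - \min a_i \le r$. Any two of the numbers $\ip{a}{\alpha - e_i}$ then differ by at most $(d+1)r$. Since $F^\gamma$ has a unit coefficient, the minimum in (\ref{MainFormula}) is the same for $F$ as for $F'$. So $\ordRes_{\varphi'}(\cdot) - \ordRes_\varphi(\cdot)$ is constant on the ball.

By Theorem \ref{MainThm}$(B)$, the minimum locus of $\ordRes_{\varphi'}(\cdot)$ on the ball is therefore $\MinRes(\varphi)$, and it contains no point at distance $r$ from $\zeta_G$. By convexity, $\ordRes_{\varphi'}(\cdot)$ exceeds this minimum everywhere outside the ball.
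\end{proof}

{\bf Questions.} Two matters are left open when $N \ge 2$.

\begin{enumerate}
\item What is the largest possible dimension of $\MinRes(\varphi)$ when $d \not\equiv 1 \pmod{N+1}$? Our results show only that it lies between $1$ and $N-1$.

\item Although $\MinRes(\varphi)$ need not be covered by finitely many apartments, can one construct from the dynamics of $\varphi$ a finite set of apartments, one of which meets it? This would extend Algorithm A of \cite{R1} to $\PP^N$.
\end{enumerate}

\section{The case $N = 1$} \label{N=1Section}

We now prove Theorem \ref{TreeThm}, keeping the notation $A$, $\psi$, $n(c)$, $m(c)$ of Section \ref{ExamplesSection}. Recall that $\zeta_G$ is fixed by $\varphi$ exactly when $\psi$ is nonconstant, and that its local degree is then $\deg(\psi)$ (\cite{BR}, Corollary 9.27). The relation between zeros of $A$ and type I fixed points used below comes from the Identification Lemmas of \cite{R2}. For related results on the structure of the fixed locus, see Faber and Patra \cite{FP}.

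\begin{lemma} \label{NoRepelLemma}
Suppose the closed Berkovich unit disc contains no repelling fixed point of $\varphi$. Then

$(A)$ if $c \in \tk$ and $n(c) > 0$, then $\psi(c) = c$;

$(B)$ if $\psi$ is nonconstant, then $\deg(\psi) = 1$ and $n(c) = 0$ for all $c \in \tk$.
\end{lemma}

\begin{proof}
For $b \in \cO$ and $t \in \RR$, put
\[
v_b(t) \ = \ \log_q |\varphi - b|_{b,t} - t \ ,
\]
where $|\cdot|_{b,t}$ is the multiplicative norm on $K(z)$ attached to the disc $D(b,q^t)$. The function $v_b$ is continuous and piecewise affine, with finitely many pieces. Its slopes are integers and its constant terms lie in $\ord(K^\times)$.

If $q^t = |u|$ with $u \in K^\times$, let $\psi_{b,t}$ be the reduced map of the conjugate $(\varphi(b + uz) - b)/u$. It is the constant $\infty$ if $v_b(t) > 0$, and the constant $0$ if $v_b(t) < 0$. If $v_b(t) = 0$, it is a nonzero rational function. In that case the left and right slopes of $v_b$ at $t$ are $k_0 - 1$ and $k_\infty - 1$, where $k_0 \in \ZZ$ is the order of the zero of $\psi_{b,t}$ at $0$, and $k_\infty \in \ZZ$ is the order of its pole at $\infty$.

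Suppose $t \le 0$, $v_b(t) = 0$, and $v_b$ has a positive slope on one side of $t$. Then $q^t \in |K^\times|$ and $\deg(\psi_{b,t}) \ge 2$, which gives a repelling fixed point in the unit disc. This is excluded. Consequently
\begin{equation} \label{SignRule}
\text{the sign of $v_b(t)$ is a nonincreasing function of $t \in (-\infty, 0]$.}
\end{equation}

To prove $(A)$, suppose $n(c) > 0$ and $\psi(c) \ne c$. Since $\psi$ is not the identity, the reduction of $zF_1(z,1) - F_0(z,1)$ is nonzero. It vanishes at $c$, so $\varphi$ has a fixed point $b \in \cO$ which reduces to $c$. As $b$ is not repelling, $|\varphi'(b)| \le 1$, and so $v_b(t) \le 0$ for $t \ll 0$. On the other hand, $\psi(c) \ne c$ means that $\psi_{b,0}(0) \ne 0$. So either $v_b(0) > 0$, or $v_b(0) = 0$ and the left slope at $0$ is negative. In both cases $v_b > 0$ just to the left of $0$. This contradicts (\ref{SignRule}).

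To prove $(B)$, suppose $\psi$ is nonconstant. Then $\deg(\psi) = 1$, because $\zeta_G$ is not repelling. Suppose $n(c) > 0$ for some $c \in \tk$. Then $\tF_1$ is nonzero and vanishes at $c$, so $\varphi$ has a pole $b \in \cO$ which reduces to $c$. Thus $v_b(t) > 0$ for $t \ll 0$. By $(A)$ we have $\psi(c) = c$, so $\psi_{b,0}$ has a simple zero at $0$, and $v_b$ vanishes just to the left of $0$. By (\ref{SignRule}) there is a $t_0 < 0$ such that $v_b > 0$ on $(-\infty, t_0)$ and $v_b = 0$ on $[t_0, 0]$.

At $t_0$ the left slope is negative and the right slope is $0$. Hence $q^{t_0} \in |K^\times|$, we have $\psi_{b,t_0}(0) \ne 0$, and $\psi_{b,t_0}$ has a simple pole at $\infty$. Since $\deg(\psi_{b,t_0}) \le 1$, it has no other pole. But the conjugate of $\varphi$ which defines $\psi_{b,t_0}$ has a pole at $0$. So the common factor in the reduction of this conjugate must vanish at $0$. The conjugate satisfies the hypothesis of the lemma, and $(A)$ gives $\psi_{b,t_0}(0) = 0$, a contradiction.
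\end{proof}

\begin{proof}[Proof of Theorem \ref{TreeThm}]
Let $x \in \MinRes(\varphi)$ be a type II point such that all the repelling fixed points lie in one component of $\PP^1_\Berk \setminus \{x\}$. Choose coordinates so that $x = \zeta_G$ and this component lies in the direction $\infty$. We claim that one of the following holds:

\smallskip
(i) $m(\infty) \ge d-1$;

(ii) $m(\infty) = m(c) = (d+1)/2$ for some $c \in \tk$.

\smallskip
\noindent If $\psi$ is nonconstant, Lemma \ref{NoRepelLemma}$(B)$ gives $n(\infty) = \deg(A) = d-1$. If $\psi$ is the constant $\infty$, Lemma \ref{NoRepelLemma}$(A)$ gives $n(\infty) = d$. In both cases (i) holds. If $\psi$ is a constant $c \in \tk$, Lemma \ref{NoRepelLemma}$(A)$ gives $n(c) + n(\infty) = d$. Then $m(c) + m(\infty) = d+1$, and (\ref{Test}) yields (ii).

Suppose $d \ge 4$. By (\cite{R1}, Theorem 0.1), $\MinRes(\varphi)$ is a segment with type II endpoints, possibly reduced to a point. Suppose an endpoint $x$ lies outside $\Gamma_\Repel$, so that the claim applies to it. Case (i) contradicts (\ref{Test}), since $d - 1 > (d+1)/2$. In case (ii), formula (\ref{Slope}) shows that $\MinRes(\varphi)$ extends from $x$ in two directions, which is impossible for an endpoint. So the endpoints lie in $\Gamma_\Repel$, and hence $\MinRes(\varphi) \subseteq \Gamma_\Repel$.

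Suppose $d = 3$ and $\MinRes(\varphi)$ does not meet $\Gamma_\Repel$. Then $\Gamma_\Repel$ lies in one component of $\PP^1_\Berk \setminus \MinRes(\varphi)$. This component is an open disc whose boundary is a type II point $x \in \MinRes(\varphi)$. Apply the claim to $x$ and this disc. Both (i) and (ii) give $m(\infty) \ge 2$, so by (\ref{Slope}) the slope of $\ordRes_\varphi(\cdot)$ into the disc is not positive. This is impossible, because the disc does not meet $\MinRes(\varphi)$.

Finally, let $d = 2$ or $3$. Choose $\lambda, t \in K$ with $|\lambda| = |\lambda - 1| = 1$ and $0 < |t| < 1$, and put
\[
\varphi(z) \ = \ \lambda z + \frac{t}{(z-1)^{d-1}} \ .
\]
(For $d=2$, maps with this kind of reduction occur in the classification of Doyle, Jacobs and Rumely \cite{DJR}.) Here $A = (X-Y)^{d-1}$ and $\psi(z) = \widetilde{\lambda} z$. So $m(1) = d - 1 \le (d+1)/2$, and $m(c) \le 1$ for $c \ne 1$. By (\ref{Test}), $\zeta_G \in \MinRes(\varphi)$.

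The point $\zeta_G$ is fixed, with local degree $1$. For $c \ne 1$, the function $\varphi$ maps the open disc in the direction $c$ isomorphically onto the open disc in the direction $\widetilde{\lambda} c$, so any fixed point in such a disc is indifferent. Hence all attracting and repelling fixed points lie in the direction $1$, and the tree they span does not contain $\zeta_G$.
\end{proof}

\end{document}
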